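\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[sort,numbers]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asmp}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{The Exact Rate of Convergence of the\\ Chow--Robbins Fixed-Width Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chow--Robbins procedure samples until a confidence interval for the mean has a prescribed half-width $d$. Its coverage tends to the nominal level as $d\to0$ for every population with finite variance. For general populations, the available error bounds are of order about $d^{1/2}$, whereas a fixed sample of the same size has error of order $d$. In this paper, we show that stopping costs nothing in the rate. We prove a Berry--Esseen inequality with an absolute constant for Student's statistic at the stopping time, assuming only a finite third moment. The coverage error is therefore $O(d)$, and this order cannot be improved. For finite variance and $0<s<1$, the error is $O(d^s)$, uniformly over confidence levels, if and only if the population tail is $O(x^{-2-s})$. We also show that the sample size is asymptotically deterministic exactly on the domain of attraction of the normal law. In contrast to the fixed-sample theory, the coverage can remain asymptotically exact outside this domain.
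\end{abstract}

\section{Introduction}
\label{sec:intro}

A common way to end a Monte Carlo experiment is to watch the estimated standard error and stop once it is small enough. The interval reported at the end uses a normal quantile, as if the number of observations had been chosen beforehand. Its reliability depends on how close the stopped estimator is to being normal.

Consider first a sample of fixed size. Let $X,X_1,X_2,\ldots$ be i.i.d.\ and nondegenerate, with mean $\mu$ and variance $\sigma^2$, and write
\[
S_k=\sum_{i=1}^kX_i,\qquad \bar X_k=\frac{S_k}{k},\qquad
V_k=\sum_{i=1}^k(X_i-\bar X_k)^2,\qquad T_k=\frac{S_k-k\mu}{\sqrt{V_k}}.
\]
Bentkus and G\"otze \cite{BG} proved that
\begin{equation}\label{eq:BG}
\sup_x|\PP(T_k\le x)-\Phi(x)|\le\frac{C\beta}{\sqrt k},
\qquad \beta=\frac{\E|X-\mu|^3}{\sigma^3}.
\end{equation}
Let $z=\Phi^{-1}(1-\delta/2)$. An interval of level $1-\delta$ and half-width $d$ needs about
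\[
n=\sigma^2/h^2,\qquad h=d/z,
\]
observations. At this sample size, the error in \eqref{eq:BG} is of order $d$.

Since $\sigma$ is unknown, Chow and Robbins \cite{CR}, following Anscombe \cite{Ans}, proposed to stop at
\begin{equation}\label{eq:CR}
N=\inf\{k\ge1:V_k+1\le h^2k^2\}
\end{equation}
and to report $[\bar X_N-d,\bar X_N+d]$. The added constant prevents stopping before time $1/h$. They proved that $N/n\to1$ and that the coverage tends to $1-\delta$ whenever $\sigma^2<\infty$. The problem studied here is the rate of this convergence.

The first-order theory has been extended to many estimators, including those of steady-state simulation \cite{GW}; see \cite{WK} for a review and \cite{SS} for a study of finite-sample coverage. Much less is known about rates. For normal data, Woodroofe \cite{Woo} expanded the coverage to order $d^2$, using the independence of $\bar X_k$ and $(V_2,\ldots,V_k)$. For general populations, Csenki \cite{Cse} and Mukhopadhyay \cite{Muk} obtained $O(d^{1/2-q})$, with $0<q<1/2$, under moment conditions. Mukhopadhyay and Datta \cite{MD} pointed out how weak these rates are, and obtained a sharper lower bound on coverage by changing to a different procedure. Expansions for stopped random walks, such as those of Woodroofe and Keener \cite{WoK} and Keener \cite{Kee}, suggest the order $d$, but they require smoothness of the step distribution. To our knowledge, a bound of order $d$ for \eqref{eq:CR} has not been available even for all bounded populations.

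A second question is which populations can be treated at all. For fixed samples, Gin\'e, G\"otze and Mason \cite{GGM} showed that $T_k$ is asymptotically standard normal exactly on the domain of attraction of the normal law. In stable domains of index $\alpha\in(1,2)$, Blanchet, Glynn and Yang \cite{BGY} showed that the normalized stopping time has a random limit, and they identified the limit of the stopped statistic.

In this paper, we prove that \eqref{eq:BG} survives stopping. This gives the rate $O(d)$ under a third moment, with no smoothness assumption, and we show that it is the best possible rate. We then give a necessary and sufficient condition for each slower polynomial rate. Finally, we determine when $N$ is asymptotically deterministic, and we show by an example that the Gin\'e--G\"otze--Mason characterization fails for the stopped statistic.

Section~\ref{sec:pre} explains the difficulty and the method. Section~\ref{sec:BE} states the Berry--Esseen inequality. Section~\ref{sec:heavy} treats heavier tails, and Section~\ref{sec:eg} gives two examples. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:con} concludes.

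\paragraph{Notation.}
$Z$ is a standard normal variable with distribution function $\Phi$, and $d_{\rm K}(Y)=\sup_x|\PP(Y\le x)-\Phi(x)|$. We put $Q_k=\sum_{i\le k}X_i^2$, and $T_k=0$ if $V_k=0$. The constant $C$ may change from line to line. It is absolute in Section~\ref{sec:BE} and in the proofs for that section.

\section{Preliminary}
\label{sec:pre}

Define
\[
W=\frac{\bar X_N-\mu}{h}.
\]
The interval covers $\mu$ exactly when $|W|\le z$. The rule depends on $d$ and $z$ only through $h$, so we state the results in terms of $h$ and $W$.

The usual analysis replaces $N$ by $n$. Even for bounded data, $N-n$ is typically of order $\sqrt n$. The replacement then changes the normalized sum by an amount of order $n^{-1/4}\asymp d^{1/2}$. This loss cannot be avoided if only the size of $N-n$ is used; see Landers and Rogge \cite{LR}.

We instead compare the procedure with the same procedure run without the observation $X_i$. Removing an observation can only decrease $V_k$, so the second procedure stops first. The original one then needs about $1+(X_i-\mu)^2/\sigma^2$ further observations. Their centered sum has conditional mean zero, and it is of the same size as $X_i-\mu$ or $\sigma$. This is enough for the leave-one-out form of Stein's method.

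For fixed samples, Stein's method was applied to Student's statistic by Shao \cite{Shao}. We close the argument by bounding the Kolmogorov distance in terms of itself, a device used by Bolthausen \cite{Bol}. We also use three standard facts.
\begin{enumerate}
\item[(a)] If $g$ is continuous and decreases from $1$ to $0$, then $f'(w)-wf(w)=g(w)-\E g(Z)$ has a $C^1$ solution with $|f|\le1$ and $|f'|\le1$. This follows from \cite[Lemma 2.3]{CGS}, since $g$ is a mixture of indicators of half-lines.
\item[(b)] For independent centered variables, $\E|\sum\xi_i|^{3/2}\le2\sum\E|\xi_i|^{3/2}$ \cite{vBE}.
\item[(c)] Let $U(a)=\E[X^2;|X|\le a]$. The law of $X$ is in the domain of attraction of the normal law if and only if $a^2\PP(|X|>a)=o(U(a))$. In that case the mean is finite, $U$ is slowly varying, and
\begin{equation}\label{eq:DAN}
a\,\E[|X|;|X|>a]+a^{-1}\E[|X|^3;|X|\le a]=o(U(a));
\end{equation}
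see \cite[Lemma 1]{CSW}.
\end{enumerate}

\section{A Berry--Esseen Inequality at the Stopping Time}
\label{sec:BE}

\subsection{Assumptions}

We allow the following family of rules.

\begin{asmp}\label{as:rule}
The stopping time is $N=\inf\{k\ge m:V_k\le b_k\}$. The pilot size $m\ge1$ and the boundary $(b_k)$ are deterministic, and for some $c,c'\ge0$,
\[
h^2k(k-c)-c'\le b_k\le h^2k^2,\qquad k\ge m.
\]
\end{asmp}

Rule \eqref{eq:CR} has $c=0$, $c'=1$ and $m=\lceil1/h\rceil$. The rule that stops when Student's interval has half-width at most $d$ has $c'=0$ and a constant $c$ depending only on $\delta$. We write
\[
L=c+c'/\sigma^2,\qquad \pi=\PP(N<3n/4).
\]
Thus $\pi$ is the probability of stopping prematurely.

\subsection{The Inequality}

\begin{thm}\label{thm:BE}
Suppose that Assumption~\ref{as:rule} holds and $\beta<\infty$. Then, for every $h>0$, the following statements hold.
\begin{enumerate}
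\item[(a)] $\displaystyle d_{\rm K}(T_N)\le\frac{C(\beta+L)}{\sqrt{\max(m,n)}}+\pi$.
\item[(b)] If $m<3n/4$, then $\displaystyle d_{\rm K}(W)\le\frac{C(\beta+L)}{\sqrt n}+2\pi$ and $\displaystyle\PP(N>3n)\le\frac{C(\beta+L)}{\sqrt n}$.
\item[(c)] $\pi\le C\exp\{-m/(C\beta^2)\}$.
\end{enumerate}
In particular, the Chow--Robbins rule \eqref{eq:CR} satisfies
\[
\PP(|\bar X_N-\mu|\le d)=1-\delta+O(d),\qquad d\to0.
\]
\end{thm}

Taking $b_k=h^2k^2$ and letting $h\to\infty$ in (a) recovers \eqref{eq:BG}. Parts (a) and (c) also give $d_{\rm K}(T_N)\le C(\beta+L)/\sqrt m$. When $c'=0$, this bound is uniform in both $\sigma$ and $d$.

\section{Populations Without a Third Moment}
\label{sec:heavy}

In this section and the next, $N$ is the rule \eqref{eq:CR} and $h\to0$.

\subsection{Polynomial Rates}

For fixed samples, rates of normal approximation were characterized by Ibragimov \cite{Ibr} for the mean and by Hall and Wang \cite{HW} for Student's statistic. The sequential counterpart is as follows.

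\begin{thm}\label{thm:rate}
Suppose that $\sigma^2<\infty$, and let $0<s<1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\PP(|X|>x)=O(x^{-2-s})$ as $x\to\infty$;
\item[(b)] $d_{\rm K}(W)=O(h^s)$;
\item[(c)] $\sup_{z>0}\big|\PP(|W|\le z)-\PP(|Z|\le z)\big|=O(h^s)$.
\end{enumerate}
\end{thm}

Consequently, the third moment in Theorem~\ref{thm:BE} cannot be replaced by any lower moment.

\subsection{Infinite Variance}

The next result assumes no moments.

\begin{thm}\label{thm:DAN}
There is a deterministic $n(h)\in(0,\infty)$ with $N/n(h)\to1$ in probability if and only if $X$ is in the domain of attraction of the normal law. In that case $d_{\rm K}(W)\to0$.
\end{thm}

The sufficiency is what one expects from the functional limit theorem of \cite{CSW}. The theorem as a whole identifies the exact class of populations for which the Chow--Robbins conclusions on sample size, in probability, and on coverage hold together.

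\section{Examples}
\label{sec:eg}

\subsection{Coin Tossing}

The order $d$ is attained for bounded symmetric data and a fixed two-sided level.

\begin{thm}\label{thm:coin}
If $\PP(X=1)=\PP(X=-1)=1/2$, then for almost every $z>0$,
\[
\limsup_{h\to0}h^{-1}\big|\PP(|W|\le z)-\PP(|Z|\le z)\big|>0.
\]
\end{thm}

\subsection{A Population with Widely Separated Scales}

Correct coverage alone does not force the domain of attraction condition.

\begin{thm}\label{thm:lac}
Let $a_j=2^{4^j}$. Let $X$ be symmetric, with $\PP(|X|=a_j)=2^{j^2}/a_j^2$ for $j\ge1$ and the remaining mass at $0$. Then $X$ is not in the domain of attraction of the normal law, but $d_{\rm K}(W)\to0$.
\end{thm}

This population has all moments of order below two. By \cite{GGM}, its fixed-sample statistic $T_k$ is not asymptotically standard normal. The bad sample sizes are those at which only a few observations of a new magnitude have appeared. The first such observation makes $V_k$ so large that the rule keeps sampling until there are many of them.

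\section{Proofs}
\label{sec:proofs}

Since $V_k$ is translation invariant, we take $\mu=0$ whenever the mean exists. We often use $V_k=Q_k-S_k^2/k=\min_u\sum_{i\le k}(X_i-u)^2$.

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:early}
Let $\xi=(X_1-X_2)^2/(2\sigma^2)$, and suppose that $t>0$ satisfies $\E e^{-t\xi}\le e^{-0.9t}$. Then, for $m\ge2$,
\[
\PP\big(V_k\le0.8(k-1)\sigma^2\text{ for some }k\ge m\big)\le\exp(-t\lfloor m/2\rfloor/10).
\]
One may take $t=(30\beta)^{-2}$. For a sequence of laws converging weakly, together with their variances, to a nondegenerate law of finite variance, one fixed $t$ works eventually.
\end{lem}

\begin{proof}
The variables $H_k=V_k/((k-1)\sigma^2)$ are $U$-statistics with kernel $\xi$, so they form a reverse martingale. Put $l=\lfloor m/2\rfloor$. Doob's inequality bounds the probability by $e^{0.8tl}\E e^{-tlH_m}$. As in \cite{Hoe}, $lH_m$ is an average of sums of $l$ independent copies of $\xi$. Jensen's inequality gives $\E e^{-tlH_m}\le e^{-0.9tl}$.

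Next, $e^{-y}\le1-y+y^{3/2}$ for $y\ge0$, $\E\xi=1$, and $\E\xi^{3/2}\le3\beta$. These justify $t=(30\beta)^{-2}$. Finally, any nondegenerate law with finite variance satisfies the hypothesis strictly for small $t$, and a strict inequality persists under the stated convergence.
\end{proof}

\begin{lem}\label{lem:LLN}
Let the law of $X$ depend on $h$, and suppose that $n=\sigma^2/h^2$ satisfies $\beta/\sqrt n\to0$. Then, for every $K$,
\[
\max_{k\le Kn}|V_k/\sigma^2-k|/n\to0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Take $\sigma=1$. Doob's inequality and fact (b) give $\E\max_{k\le Kn}|Q_k-k|^{3/2}\le CKn\beta=o(n^{3/2})$. For $k\le\eta n$ we have $S_k^2/k\le Q_{\lfloor\eta n\rfloor}$, which has mean at most $\eta n$. Also $\E\max_{\eta n\le k\le Kn}S_k^2/k\le4K/\eta$. Divide by $n$ and let first $h\to0$, then $\eta\to0$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:BE}}

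The main step is the following lemma.

\begin{lem}\label{lem:main}
Let $\sigma=1$, let $r\ge1$ be an integer, and let $L\ge0$. Suppose that
\begin{equation}\label{eq:slope}
b_l-b_k\ge\tfrac32(l-k-L)\qquad\text{whenever }k\ge r\text{ and }l\ge k+L.
\end{equation}
Define
\[
\tau=\inf\{k\ge r:V_k\le b_k\}\wedge3r,\qquad D=\sqrt{V_\tau\vee(r/2)},\qquad T=S_\tau/D.
\]
Then $d_{\rm K}(T)\le C\varepsilon$, where $\varepsilon=(\beta+L)/\sqrt r$.
\end{lem}

\subsubsection{Proof of Lemma~\ref{lem:main}}

Put $\Delta=d_{\rm K}(T)$. We may assume that $\varepsilon$ is small. Since $\beta\ge1$, $r$ is then large. Lemma~\ref{lem:early} and the monotonicity of $V_k$ give
\begin{equation}\label{eq:floor}
\PP(V_\tau<r/2)\le\PP(V_r<r/2)\le Ce^{-r/(C\beta^2)}\le C\varepsilon.
\end{equation}

\paragraph{Removing one observation.}
Fix $i\le3r$. Let $S_k^i$ and $V_k^i$ be the sum and the centered sum of squares of $\{X_j:j\le k,\ j\ne i\}$, and set
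\[
\tau_i=\inf\{k\ge r:V^i_k\le b_k\}\wedge3r,\qquad
D_i=\sqrt{V^i_{\tau_i}\vee(r/2)},\qquad T^i=S^i_{\tau_i}/D_i.
\]
We have $V_k^i\le V_k$, with equality for $k<i$. Hence $\tau_i\le\tau$, and
\[
I_i:=\ind\{\tau\ge i\}=\ind\{\tau_i\ge i\}.
\]
Let $\mathcal G_i$ be generated by $\tau_i$ and the $X_j$ with $j\le\tau_i$, $j\ne i$. On $\{I_i=1\}$, conditionally on $\mathcal G_i$, the variables $X_i,X_{\tau_i+1},X_{\tau_i+2},\ldots$ are independent copies of $X$.

Put $M_i=S^i_{\tau_i}/(\tau_i-1)$ and $J_i=I_i\ind\{|M_i|\le1/9\}$. Both are $\mathcal G_i$-measurable. Since $\E(S^i_{\tau_i})^2\le3r$,
\begin{equation}\label{eq:basic}
\E(T^i)^2\le6,\qquad \E(I_i-J_i)\le C/r.
\end{equation}
In the same way, $\E T^2\le6$.

\paragraph{The extra observations.}
Work on $\{J_i=1\}$. There we have $(x-M_i)^2\le\frac98x^2+9M_i^2\le q(x)$, where $q(x)=(9x^2+1)/8$. Define
\[
\nu_i=\min\Big\{j\ge1:\sum_{l=1}^j\big(\tfrac32-q(X_{\tau_i+l})\big)\ge q(X_i)+\tfrac32L\Big\}.
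\]
The summands have mean $1/4$ and are at most $3/2$. Thus $\nu_i\ge L$, and Wald's identity gives
\[
\E[\nu_i\mid\mathcal G_i,X_i]\le C(1+L+X_i^2).
\]
Evaluating the sum of squares at the center $M_i$, we obtain
\begin{equation}\label{eq:Vinc}
V_{\tau_i+\nu_i}\le V^i_{\tau_i}+q(X_i)+\sum_{l=1}^{\nu_i}q(X_{\tau_i+l})
\le V^i_{\tau_i}+\tfrac32(\nu_i-L).
\end{equation}
If $\tau_i<3r$, then $V^i_{\tau_i}\le b_{\tau_i}$, and by \eqref{eq:slope} the right side is at most $b_{\tau_i+\nu_i}$. If $\tau_i=3r$, then $\tau=\tau_i$. In both cases,
\[
\tau\le\tau_i+\nu_i,\qquad 0\le V_\tau-V^i_{\tau_i}\le\tfrac32\nu_i.
\]
Now set
\[
Y_i=\sum_{\tau_i<j\le\tau}X_j,\qquad
R_i=\frac1{\sqrt r}\Big(|X_i|+\max_{j\le\nu_i}\Big|\sum_{l=1}^jX_{\tau_i+l}\Big|+\sqrt{\nu_i}\Big).
\]
Optional stopping gives
\begin{equation}\label{eq:mean0}
\E[Y_i\mid\mathcal G_i,X_i]=0.
\end{equation}
The variable $R_i$ is a fixed function of $X_i,X_{\tau_i+1},X_{\tau_i+2},\ldots$. Therefore the conditional law of $(X_i,R_i)$ given $\mathcal G_i$ is nonrandom on $\{J_i=1\}$. Let $(X,R)$ have this law. Doob's inequality gives $\E[R^2\mid X]\le C(1+L+X^2)/r$. It follows that
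\begin{equation}\label{eq:Rmom}
\E R^2\le C\varepsilon^2,\qquad \E|X|R^2\le C\varepsilon/\sqrt r,\qquad \E X^2R\le C\varepsilon.
\end{equation}

Write $\rho=D_i/D$ and $\zeta=(X_i+Y_i)/D_i$. Then $1\le\rho^{-2}\le1+3R_i^2$, and
\begin{equation}\label{eq:pert}
T=\rho(T^i+\zeta),\qquad |\zeta|\le\sqrt2R_i,\qquad
1-\rho\le1-\rho^2\le\min(3R_i^2,2R_i).
\end{equation}

\paragraph{Concentration.}
The perturbation \eqref{eq:pert} is partly additive and partly multiplicative. To treat both parts at once, use the scale $\ell(w)=\operatorname{arsinh}w$. Since $\ell'(w)\le1$ and $|w|\ell'(w)\le1$,
\begin{equation}\label{eq:ell}
|\ell(T)-\ell(T^i)|\le|\zeta|+\log(1/\rho)\le3R_i\qquad\text{on }\{J_i=1\}.
\end{equation}
The density of $\ell(Z)$ is at most $1$, so $\PP(\ell(T)\in A)\le|A|+2\Delta$ for every interval $A$. By \eqref{eq:Rmom}, on $\{J_i=1\}$ we have $\PP(3R_i\le C\varepsilon\mid\mathcal G_i)\ge1/2$. Enlarging $A$ by $C\varepsilon$ on each side gives
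\begin{equation}\label{eq:conc}
\PP(J_i=1,\ \ell(T^i)\in A)\le C(|A|+\varepsilon+\Delta).
\end{equation}

Fix $\lambda\ge\varepsilon$ and $y\in\mathbb R$, and put $\Lambda=1+\Delta/\lambda$. Let $\psi$ equal $1$ on $(-\infty,y]$, equal $0$ on $[y+\lambda,\infty)$, and be linear in between. Let $g=\psi\circ\ell$, and let $f$ be as in fact (a). Define
\[
\omega_i=\sup\{|f'(w)-f'(T^i)|:w\text{ lies between }T^i\text{ and }T\}.
\]
We have $|wf(w)-uf(u)|\le(1+|u|)|w-u|$. The equation for $f$, \eqref{eq:pert} and \eqref{eq:ell} therefore show that, on $\{J_i=1\}$,
\[
\omega_i\le2R_i(1+|T^i|)^2+\frac1\lambda\int_{-3R_i}^{3R_i}\ind\{\ell(T^i)+u\in[y,y+\lambda]\}\,du.
\]
Given $J_i=1$, the pair $(X_i,R_i)$ is independent of $T^i$. Hence \eqref{eq:basic} and \eqref{eq:conc} yield, for every measurable $\Psi\ge0$,
\begin{equation}\label{eq:omega}
\E[J_i\,\omega_i\,\Psi(X_i,R_i)]\le C\Lambda\,\E[R\,\Psi(X,R)].
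\end{equation}

\paragraph{The Stein identity.}
Since $S_\tau=\sum_{i\le3r}I_iX_i$, the bounds $|f|\le1$ and \eqref{eq:basic} give
\[
\E[Tf(T)]=\sum_{i\le3r}\E\Big[J_iX_i\frac{f(T)}D\Big]+O(r^{-1/2}).
\]
By \eqref{eq:pert}, $T-T^i=\zeta-(1-\rho)(T^i+\zeta)$, and the last term is at most $3R_i^2(1+|T^i|)$ in absolute value. The mean value theorem then gives
\[
\frac{f(T)}D=\frac{f(T^i)}{D_i}+\frac{(X_i+Y_i)f'(T^i)}{D_i^2}+e_i,\qquad
|e_i|\le\frac C{\sqrt r}\big(R_i^2(1+|T^i|)+R_i\omega_i\big).
\]
Multiply by $J_iX_i$ and take expectations. The first term vanishes because $X_i$ is centered and independent of $\mathcal G_i$. The term containing $Y_i$ vanishes by \eqref{eq:mean0}. By \eqref{eq:basic}, \eqref{eq:Rmom} and \eqref{eq:omega}, $\E|J_iX_ie_i|\le C\Lambda\varepsilon/r$. Thus
\begin{equation}\label{eq:stein1}
\E[Tf(T)]=\sum_{i\le3r}\E\Big[J_iX_i^2\frac{f'(T^i)}{D_i^2}\Big]+O(\Lambda\varepsilon).
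\end{equation}

We now put the observation back. On $\{J_i=1\}$,
\[
\Big|\frac{f'(T^i)}{D_i^2}-\frac{f'(T)}{D^2}\Big|\le\frac2r(\omega_i+2R_i).
\]
By \eqref{eq:Rmom} and \eqref{eq:omega}, this replacement changes the sum in \eqref{eq:stein1} by $O(\Lambda\varepsilon)$. Replacing $J_i$ by $I_i$ then costs $O(1/r)$. Hence
\[
\E[Tf(T)]=\E\Big[\frac{Q_\tau}{D^2}f'(T)\Big]+O(\Lambda\varepsilon).
\]
Since $Q_\tau=V_\tau+S_\tau^2/\tau$, we have $|Q_\tau/D^2-1|\le\ind\{V_\tau<r/2\}+T^2/r$. By \eqref{eq:floor}, this has mean $O(\varepsilon)$. We conclude that
\[
|\E g(T)-\E g(Z)|=|\E[f'(T)-Tf(T)]|\le C_1\varepsilon(1+\Delta/\lambda),
\]
with an absolute constant $C_1\ge1$, for all $y$. The density of $\ell(Z)$ is at most $1$, so
\[
\Delta\le\lambda+C_1\varepsilon(1+\Delta/\lambda).
\]
The choice $\lambda=2C_1\varepsilon$ gives $\Delta\le6C_1\varepsilon$.\qed

\subsubsection{Proof of Theorem~\ref{thm:BE}}

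By scaling, take $\sigma=1$, so that $h^2=1/n$ and $L=c+c'$. Put $r=\max(m,\lceil3n/4\rceil)$. We may assume that $\varepsilon=(\beta+L)/\sqrt r$ is small. In particular, $r$ is large and $L\le r/3$.

\paragraph{Proof of (a).}
If $k\ge r$ and $l\ge k+L$, then
\[
b_l-b_k\ge\frac{(l+k)(l-k-c)}n-c'\ge\tfrac32(l-k-L).
\]
So Lemma~\ref{lem:main} applies. Moreover, $b_{3r}\ge\frac94(3r-L)\ge6r$. By fact (b),
\begin{equation}\label{eq:late}
\PP(N>3r)\le\PP(Q_{3r}-3r>3r)\le C\beta/\sqrt r.
\end{equation}
We have $T_N=T$ unless $N<3n/4$, $N>3r$ or $V_\tau<r/2$. Part (a) follows from \eqref{eq:floor} and \eqref{eq:late}.

\paragraph{Proof of (b).}
Now $r=\lceil3n/4\rceil\le n$, so \eqref{eq:late} gives the second assertion. If $N\ge3n/4$, then $N>m$, and hence $b_{N-1}<V_{N-1}\le V_N\le b_N$. Therefore
\[
1-\frac{C(1+L)}n\le\frac{V_N}{h^2N^2}\le1.
\]
On this event, $W=T_N\sqrt{V_N}/(hN)$ differs from $T_N$ by a factor $1+O(\varepsilon)$. Since $\sup_x|\Phi((1+u)x)-\Phi(x)|\le C|u|$ for $|u|\le1/2$, the first assertion follows from (a).

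\paragraph{Proof of (c).}
We may assume $m\ge16$. If $N=k<3n/4$, then $V_k\le k^2/n<3k/4\le0.8(k-1)$. Apply Lemma~\ref{lem:early}.

For rule \eqref{eq:CR}, $m=\lceil1/h\rceil$, so $\pi$ is exponentially small in $1/h$. The final assertion follows from (b).\qed

\subsection{Proofs for Section~\ref{sec:heavy}}

For $a>0$, let $\mu_a$, $\sigma_a^2$ and $\beta_a$ be the mean, variance and standardized third absolute moment of $X\ind\{|X|\le a\}$. Put $n_a=\sigma_a^2/h^2$. Apply Theorem~\ref{thm:BE}(b) to the truncated observations. They agree with the original ones up to time $3n_a$, except with probability at most $3n_a\PP(|X|>a)$. Provided $\lceil1/h\rceil<3n_a/4$, we obtain
\begin{equation}\label{eq:trunc}
d_{\rm K}(W)\le C\Big(n_a\PP(|X|>a)+\frac{|\mu_a|}h+\frac{\beta_a+\sigma_a^{-2}}{\sqrt{n_a}}\Big)+2\PP(N<3n_a/4).
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:rate}}

We take $\sigma=1$. This only replaces the constant $1$ in \eqref{eq:CR} by another fixed positive constant, whose value plays no role below. Write $\bar F(y)=\PP(|X|>y)$.

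\paragraph{Sufficiency.}
Assume (a), and take $a=1/h$ in \eqref{eq:trunc}. Then $\sigma_a\to1$, $\mu_a=O(a^{-1-s})$ and $\beta_a=O(a^{1-s})$. The bracket is therefore $O(h^s)$. Since $n_a\le n$, the last term is exponentially small in $1/h$ by Lemma~\ref{lem:early}. This proves (b), and (b) clearly implies (c).

\paragraph{Choice of scales.}
Suppose now that (a) fails, so that $H(y)=y^{2+s}\bar F(y)$ is unbounded. We choose scales in the manner of P\'olya peaks. There are arbitrarily large $x_0$, with $H(x_0)$ arbitrarily large, such that $H(y)\le2H(x_0)$ for all $y\le x_0$. Choose $x\ge x_0$ at which $y^{3/2}\bar F(y)$ is at least half of its supremum over $[x_0,\infty)$. This produces a sequence $x\to\infty$ with
\begin{equation}\label{eq:peak}
H(x)\to\infty,\qquad H(y)\le4H(x)\ \ (y\le x),\qquad
\bar F(Kx)\le2K^{-3/2}\bar F(x)\ \ (K\ge1).
\end{equation}
Take $h=1/x$ and $n=x^2$, and put $\eta=n\bar F(x)=H(x)h^s$. Then $\eta\to0$, because the variance is finite, and $\eta/h^s\to\infty$.

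Let $g(w)=e^{-w^2/2}$, which is a mixture of indicators of centered intervals. To contradict (c), it suffices to show that
\begin{equation}\label{eq:goal}
\limsup\eta^{-1}\big(\E g(W)-\E g(Z)\big)<0.
\end{equation}

\paragraph{Small observations.}
Fix $0<\theta<1<K$ and put $p=\bar F(\theta x)$. By \eqref{eq:peak}, $np=O(\eta)$. Here and below, $O$ and $o$ terms may depend on $\theta$ and $K$, while $C$ depends only on $s$ and the law of $X$.

Let $X_i'$ be i.i.d.\ with the law of $X$ given $|X|\le\theta x$. We generate $(X_i)$ by replacing each $X_i'$, independently with probability $p$, by an independent draw from the law of $X$ given $|X|>\theta x$. Let $N'$ be the stopping time for $(X_i')$, and let $W'=\bar X'_{N'}/h$. Integrating the tail bounds \eqref{eq:peak} shows that the parameters of $X'$ satisfy
\[
\sigma'\to1,\qquad \mu'/h=O(\eta),\qquad \beta'h\le C\theta^{1-s}\eta.
\]
By the last assertion of Lemma~\ref{lem:early}, the probability of premature stopping for $(X_i')$ is exponentially small in $1/h$. Also $\E g(Z+u)=\E g(Z)+O(u^2)$, since $g$ is even. As $h=o(\eta)$, Theorem~\ref{thm:BE}(b) gives
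\begin{equation}\label{eq:small}
|\E g(W')-\E g(Z)|+\PP(N'>4n)\le C\theta^{1-s}\eta+o(\eta).
\end{equation}
Furthermore, $W'$ converges in law to $Z$, and $N'/n\to1$ in probability by Lemma~\ref{lem:LLN}.

\paragraph{One large observation.}
Let $\kappa$ be the first replaced index. Since $W=W'$ when $\kappa>N'$,
\begin{equation}\label{eq:sumk}
\E g(W)-\E g(W')=\sum_{k\ge1}p(1-p)^{k-1}\,
\E\big[(g(W)-g(W'))\ind\{N'\ge k\}\mid\kappa=k\big].
\end{equation}
Condition on $\kappa=k$ and on $X_k$, along any sequence with $k/n\to u<1$ and $X_k/x\to y$, where $\theta\le|y|\le K$. With probability tending to one, there is no further replacement before any fixed multiple of $n$. Lemma~\ref{lem:early}, applied to the observations other than $X_k$, excludes stopping before $3n/4$.

By Lemma~\ref{lem:LLN}, $V_{\lfloor nt\rfloor}/n$ tends to $t$ for $t<u$ and to $t+y^2$ for $t>u$. Thus $N/n\to t_y$ in probability, where $t_y>1$ solves $t_y^2=t_y+y^2$. The Lyapunov central limit theorem and Kolmogorov's inequality show that $W$ converges in law to
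\[
\frac{y+\sqrt{t_y}\,Z}{t_y}=w+\sqrt{1-w^2}\,Z,\qquad w=y/t_y.
\]
With $v=w^2/2$, a Gaussian integral gives
\[
G(y):=\E g\big(w+\sqrt{1-w^2}\,Z\big)-\E g(Z)
=\frac1{\sqrt2}\Big(\frac{e^{-v/(2(1-v))}}{\sqrt{1-v}}-1\Big).
\]
This vanishes at $v=0$ and is strictly decreasing in $v$, while $w^2=1-1/t_y$ increases with $|y|$. Hence $G\le0$, and $G(y)\le-\gamma$ for $|y|\ge1$, where $\gamma=-G(1)\in(0,1)$.

Fix $\chi\in(0,1)$. By compactness, the convergence above is uniform over $k\le(1-\chi)n$ and $\theta<|X_k|/x\le K$. In \eqref{eq:sumk}, the indices $(1-\chi)n<k\le4n$ contribute at most $(2\chi+o(1))np$. The indices $k>4n$ contribute at most $\PP(N'>4n)$. Since $\chi$ is arbitrary,
\[
\E g(W)-\E g(W')\le n\E[G(X/x);\theta x<|X|\le Kx]+n\bar F(Kx)+\PP(N'>4n)+o(\eta).
\]
Together with \eqref{eq:peak} and \eqref{eq:small}, this bounds the left side of \eqref{eq:goal} by $-\gamma+4K^{-3/2}+C\theta^{1-s}$. The bound is negative for large $K$ and small $\theta$.\qed

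\subsubsection{Proof of Theorem~\ref{thm:DAN}}

\paragraph{Sufficiency.}
Choose $a=a(h)\to\infty$ with $U(a)/a\sim h$, and put $n(h)=a/h$. Then $n_a\sim n(h)$. By fact (c), the bracket in \eqref{eq:trunc} tends to zero.

We exclude early stopping over dyadic blocks, as is done for stable domains in \cite{BGY}. Let $\xi=(X_1-X_2)^2/2$. Choose $B$ with $\PP(|X|\le B)\ge1/2$. On $\{|X_2|\le B,\ |X_1|\ge2B\}$ we have $\xi\ge X_1^2/8$, so
\[
\E\min(\xi,y^2)\ge(U(y)-4B^2)/16.
\]
Since also $\E\min(\xi,1)>0$, Potter's bound for the slowly varying function $1+U$ gives a constant $c_1>0$ such that
\[
\E\min(\xi,y^2)\ge c_1(y/a)^{1/2}U(a),\qquad1\le y\le a.
\]
The variable $V_k$ is at least a sum of $\lfloor k/2\rfloor$ independent copies of $\xi$. For small $h$ and $1/h\le k\le n(h)$, it follows that
\[
\PP(k\le N\le2k)\le\PP(V_k\le4h^2k^2)
\le e\,\big(\E e^{-\xi/(4h^2k^2)}\big)^{\lfloor k/2\rfloor}
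\le\exp\big(1-c_2\sqrt{n(h)/k}\big),
\]
with $c_2>0$. Summing over $k=2^j\lceil1/h\rceil$ gives
\[
\lim_{\eta\to0}\limsup_{h\to0}\PP(N\le\eta n(h))=0.
\]
On $[\eta n(h),2n(h)]$, Lemma~\ref{lem:LLN} for the truncated observations gives $V_k/(kU(a))\to1$ uniformly in probability. Hence $N/n(h)\to1$ in probability, and \eqref{eq:trunc} gives $d_{\rm K}(W)\to0$.

\paragraph{Necessity.}
Suppose that $N/n\to1$ in probability, where $n=n(h)$, and put $a=hn$. We may assume that $\E X^2=\infty$. For every $B$, the Cauchy--Schwarz inequality gives
\[
S_k^2/k\le2kB^2+2Q_k\,\#\{i\le k:|X_i|>B\}/k.
\]
Since $Q_k/k\to\infty$, it follows that $V_k/Q_k\to1$ almost surely. From $N\ge1/h$ and $V_N\le h^2N^2$ we get $a\to\infty$.

Fix a small $\eta>0$ and let $k=\lfloor(1-\eta)n\rfloor$. With probability tending to one, $k<N$, and so $h^2k^2-1<V_k\le h^2N^2$. Therefore
\begin{equation}\label{eq:Qconc}
\PP(1-3\eta\le Q_k/a^2\le1+\eta)\to1.
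\end{equation}
Let $(X_i^*)$ be an independent copy of the sample. L\'evy's inequality for symmetric summands gives
\[
\PP\Big(\max_{i\le k}|X_i^2-X_i^{*2}|>4\eta a^2\Big)\le2\PP(|Q_k-Q_k^*|>4\eta a^2)\to0.
\]
Hence $k\PP(|X^2-X^{*2}|>4\eta a^2)\to0$, which implies $n\PP(|X|>a)\to0$. Thus \eqref{eq:Qconc} also holds for the observations truncated at $a$. Markov's and Chebyshev's inequalities then give
\[
1/C\le nU(a)/a^2\le C\qquad\text{for small }h.
\]
In particular, for each fixed $K$,
\begin{equation}\label{eq:levy}
\sup_{a\le y\le Ka}\frac{y^2\PP(|X|>y)}{U(y)}\to0.
\end{equation}

It remains to see that these intervals cover all large $y$. By truncation at $a$ and Markov's inequality, for a large fixed $K$,
\[
\PP\big(Q_{\lfloor Kn\rfloor}+1>(h/2)^2\lfloor Kn\rfloor^2\big)\le C/K+o(1)<1/2.
\]
So the rule with parameter $h/2$ stops by time $Kn(h)$ with probability at least $1/2$. This forces $n(h/2)\le2Kn(h)$, that is, $a(h/2)\le Ka(h)$, for small $h$. Along $h=2^{-j}$, the intervals in \eqref{eq:levy} therefore cover a half-line. Fact (c) completes the proof.\qed

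\subsection{Proofs for Section~\ref{sec:eg}}

\subsubsection{Proof of Theorem~\ref{thm:coin}}

Here $n=h^{-2}$ and $V_k=k-S_k^2/k$. The stopping condition becomes
\[
k\ge n+n/k-(\bar X_k/h)^2.
\]
Hence $N\le n+2$, and $N\ge n-K^2$ on $\{|W|\le K\}$. Since $S_N$ is an integer, $|W|$ takes at most $C_K/h$ values in $[0,K]$.

On $[0,K]$, the function $z\mapsto\PP(|W|\le z)$ is thus a step function with at most $C_K/h$ steps, while the derivative of $\PP(|Z|\le z)$ is bounded below. The set of $z\in[0,K]$ at which the two functions differ by at most $\eta h$ has measure at most $C_K'\eta$. By Fatou's lemma along any sequence $h\to0$, the set of $z\in[0,K]$ at which the difference is $o(h)$ has outer measure at most $C'_K\eta$. Let $\eta\to0$ and then $K\to\infty$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lac}}

Put $s_j=U(a_j)=\sum_{i\le j}2^{i^2}$. Then $U(a_j)/U(a_j/2)=s_j/s_{j-1}\to\infty$. So $U$ is not slowly varying, and $X$ is not in the domain of attraction of the normal law.

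Let $t_j=s_{j-1}^{1/4}s_j^{3/4}/a_j$, and choose $j=j(h)$ with $t_{j+1}<h\le t_j$. Define
\[
X_i^-=X_i\ind\{|X_i|\le a_{j-1}\},\quad X_i^+=X_i\ind\{|X_i|\le a_j\},\quad
n^-=s_{j-1}/h^2,\quad n^+=s_j/h^2.
\]
Let $N^-$ be the rule \eqref{eq:CR} for $(X_i^-)$, with pilot size $m^-=\lceil1/h\rceil$. Let $N^+$ be the same rule for $(X_i^+)$, but with pilot size $m^+=\lfloor a_j/(2h)\rfloor$. Denote the corresponding statistics by $W^\pm$.

\paragraph{The two auxiliary procedures.}
We have $\beta^-\le a_{j-1}/\sqrt{s_{j-1}}$ and $\beta^+\le a_j/\sqrt{s_j}$. Also $ha_j/s_j\le(s_{j-1}/s_j)^{1/4}\to0$ and $ha_{j-1}^2\to0$. For both signs, it follows that
\[
\beta^\pm/\sqrt{n^\pm}\to0,\qquad m^\pm/(\beta^\pm)^2\to\infty,\qquad m^\pm/n^\pm\to0.
\]
Theorem~\ref{thm:BE}(c) and Lemma~\ref{lem:LLN} give $N^\pm/n^\pm\to1$ in probability. By Kolmogorov's inequality,
\[
W^\pm-\frac1{hn^\pm}\sum_{i\le n^\pm}X_i^\pm\to0\quad\text{in probability}.
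\]
Given all the $|X_i|$, the normalized sum is a weighted sum of independent fair signs. Its largest weight tends to zero, and its variance tends to one in probability. Therefore, for any events $A_h$ determined by the $|X_i|$,
\begin{equation}\label{eq:mix}
\PP(A_h,\ W^\pm\le x)-\PP(A_h)\Phi(x)\to0.
\end{equation}

\paragraph{The actual procedure.}
Since $h>t_{j+1}$, we have $n^+\PP(|X|>a_j)\le C(s_j/s_{j+1})^{1/2}\to0$. Up to an event of vanishing probability, we may thus assume that $X_i=X_i^+$ for $i\le2n^+$, that $N^\pm\le2n^+$, and that $|X_1|\le a_{j-1}$.

Let $\kappa$ be the first index with $|X_\kappa|=a_j$. If $\kappa>N^-$, then $N=N^-$ and $W=W^-$. If $\kappa\le N^-$, then $N\ge\kappa$, and for $\kappa\le k\le m^+$,
\[
V_k\ge(a_j-a_{j-1})^2/2>a_j^2/4\ge h^2k^2.
\]
In this case $N>m^+$, so $N=N^+$ and $W=W^+$.

The variable $\kappa$ is geometric with parameter tending to zero, and $N^-/n^-\to1$ in probability. Hence $\{\kappa>N^-\}$ differs from $A_h=\{\kappa>n^-\}$ by an event of vanishing probability. Applying \eqref{eq:mix} to $A_h$ and to its complement gives $\PP(W\le x)\to\Phi(x)$ for every $x$. The convergence is uniform because $\Phi$ is continuous.\qed

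\section{Conclusion}
\label{sec:con}

Stopping a sample by its own standard error does not change the order of the normal approximation. Under a third moment, the Chow--Robbins interval has coverage error $O(d)$, and this order is sharp. Under finite variance, each slower polynomial rate is equivalent to a tail condition. The sample size is asymptotically deterministic exactly on the domain of attraction of the normal law, while correct asymptotic coverage holds on a strictly larger class. We have not characterized that larger class, nor computed a numerical value for the constant in Theorem~\ref{thm:BE}.

\end{document}
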